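\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\rem}{\noindent{\bf Remark}. }
\newcommand{\done}{\hfill$\blacksquare$\bigskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathcal{O}(1)}
\newcommand{\sq}{\square}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
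\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{A short proof of the nonperturbative renormalization\\ of scalar QED in $d=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dimock's theorem on the bounded field renormalization group transformation for three dimensional lattice scalar QED. It uses one random walk expansion and one localization, and the photon self-energy is never computed.
\end{abstract}

\section{Introduction}

\subsection{overview}

We consider the ultraviolet problem for scalar quantum electrodynamics on a three dimensional lattice torus, using the block averaging renormalization group (RG) with all fields kept bounded. The main theorem of Dimock \cite{D} states that an RG transformation preserves the form of the density. The vacuum energy and the scalar mass obey explicit recursions, and everything else contracts up to small corrections. A fixed point argument then produces the counterterms. Our purpose is to give a simpler proof of this theorem, which is Theorem \ref{main} below.

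The framework is due to Balaban \cite{B82}--\cite{B87}, and was developed for the abelian Higgs model by Balaban, Imbrie and Jaffe \cite{BIJ85}, \cite{BIJ88}. Random walk expansions and weakening parameters come from these works. The normalization of polymer functions and the treatment of the flow come from \cite{BDH}, \cite{D11}, \cite{D}. We keep the definitions and the general plan of \cite{D}, and simplify the proof in four ways.

\begin{enumerate}
\item The hardest part of \cite{D} controls the dependence of the scalar determinant on the gauge field. It isolates the photon self-energy and cancels its linear divergence by Ward identities. We localize the single scale determinants gauge invariantly. The scaling lemma, which is needed anyway, then sums them in a few lines. The closest earlier work is Dimock's treatment of fermionic QED \cite{D15}, \cite{D20}, where the single scale determinant is added to the polymer function at each step. We borrow that idea but run it as a separate linear recursion, so that the form of the density is unchanged.

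\item The scalar minimizer, the square root of the fluctuation covariance, and its determinant are contour integrals of the inverse of one local operator. So one random walk expansion serves for all three. We need no Green's functions with boundary conditions, and no random walk expansions for the gauge field.

\item Both fields are translated together, and the result is localized once. This replaces the first localization, the restoration of dressed fields, and the second localization of \cite{D}.

\item The regularity of the gauge field minimizer is read off from its decay, without a multiscale decomposition. The block scalar field is recovered from its minimizer by a single summation by parts.
\end{enumerate}

No lemma of \cite{D} is used. We quote only standard facts about the free fields (section \ref{free}), the counting of polymers, and the Koteck\'y--Preiss theorem. Two conventions on which \cite{D} relies are made explicit: the torus must contain the cubes that occur in the definitions, and the field conditions for a polymer function are imposed on its polymer. See (\ref{size}) and the remark in section \ref{defs}.

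\subsection{the scaled model}

Let $L$ be a large odd integer and $\bbT^j_n=(L^j\mathbb Z/L^n\mathbb Z)^3$. The model on $\bbT^{-N}_0$ has charge $e$ and quartic coupling $\la$, with $0<e\le\la^{1/2}$. It is first scaled up to $\bbT^0_N$. After $k$ steps we have fields $\cA,\phi$ on the lattice $\bbT=\bbT^{-k}_{N-k}$ of spacing $\eta=L^{-k}$, fields $A_k,\Phi_k$ on the unit lattice $\bbT^0_{N-k}$, and couplings
\[
e_k=L^{-(N-k)/2}e,\qquad \la_k=L^{-(N-k)}\la .
\]
Gauge fields are antisymmetric functions on bonds, and $d\cA$ is the field strength. Scalars take values in $\mathbb R^2$. With $q(\phi_1,\phi_2)=(-\phi_2,\phi_1)$ we set
\[
(\pa_\cA\phi)(x,x')=\eta^{-1}\big(e^{qe_k\eta\cA(x,x')}\phi(x')-\phi(x)\big),\qquad -\De_\cA=\pa_\cA^T\pa_\cA,
\]
\[
V_k(\phi)=\vep_k\Vol(\bbT)+\int\Big(\tfrac12\mu_k\,\phi\cdot\phi+\tfrac14\la_k(\phi\cdot\phi)^2\Big).
\]
Integrals are sums weighted by the cube of the lattice spacing, $\|f\|^2=\int f\cdot f$, and $|f|$ is the supremum norm. For complex fields, dot products and transposes are extended bilinearly. Fields scale by $f_L(x)=L^{-1/2}f(x/L)$. The initial density is
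\[
\rho_0=\exp\big(-\tfrac12\|dA_0\|^2-\tfrac12\|\pa_{A_0}\Phi_0\|^2-V_0(\Phi_0)\big).
\]

Partition $\bbT$ into cubes $\sq$ of side $M=L^m$ centered on $\bbT^m_{N-k}$. Let $\tilde\sq$ and $\sq^\natural$ be the concentric cubes of sides $3M$ and $\nu LM$, where $\nu\ge3$ is a fixed odd integer. The statement of the theorem involves the cubes $\sq^\natural$ at step $k+1$, so we assume throughout that they exist:
\be\label{size}
L^{N-k-1}>\nu LM .
\ee

The \emph{symmetries} are the real gauge transformations $(\cA,\phi)\to(\cA-\pa\om,e^{qe_k\om}\phi)$, charge conjugation $(\cA,\phi_1,\phi_2)\to(-\cA,\phi_1,-\phi_2)$, and the lattice symmetries that permute the cubes $\sq$. The words \emph{invariant} and \emph{covariant} refer to all of these.

\bigskip\noindent\textbf{Convention}: Fix $a>0$, $\frac7{12}\le\al<\frac23$, $\frac12<p_0<p$, a small $\ep>0$, and a large absolute constant $\ka$. Put $\al'=\frac32\al<1$. We take $L$ large, then $M$ large, then $\la$ small. Constants $\one$ depend only on the fixed numbers. Constants $C,\gamma$ may also depend on $L$, and $C_M$ on $L,M$. A quantity $o(1)$ tends to zero with $\la$ at fixed $L,M$. All bounds are uniform in $k,N,e$.

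\section{RG transformations for free fields}\label{free}

\subsection{scalars}

For a path $\Gamma$ in $\bbT$ let $\cA(\Gamma)=\eta\sum_{b\in\Gamma}\cA(b)$. A \emph{coordinate path} from $y$ to $x$ moves each coordinate in turn to its final value. Let $(\tau\cA)(y,x)$ be the mean of $\cA(\Gamma)$ over the six coordinate paths. If $B(y)$ is the block of $L^3$ sites centered at $y$, the block average is
\[
(Q(\cA)\Phi)(y)=L^{-3}\sum_{x\in B(y)}e^{qe_k(\tau\cA)(y,x)}\Phi(x),\qquad QQ^T=1 .
\]
Its $k$-fold composition averages over the unit cube $\De_y$ centered at $y$:
\[
(Q_k(\cA)\phi)(y)=\int_{\De_y}e^{qe_k(\tau_k\cA)(y,x)}\phi(x)\,dx .
\]
Here $(\tau_k\cA)(y,x)$ is a mean of $\cA(\Gamma)$ over paths from $y$ to $x$ in $\De_y$ of length at most $\frac32$. With $a_k=a(1-L^{-2})/(1-L^{-2k})$ define
\[
S_{k,\cA}(\Phi,\phi)=\tfrac12a_k\|\Phi-Q_k(\cA)\phi\|^2+\tfrac12\|\pa_\cA\phi\|^2,\qquad
\sZ_k(\cA)=\int e^{-S_{k,\cA}(0,\phi)}D\phi .
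\]
Let $\cA$ be real with $e_k|d\cA|$ small. A nonzero covariantly constant field then has nonzero averages, so $S_{k,\cA}(0,\cdot)$ is positive definite. Denote the minimizer of $S_{k,\cA}$ in $\phi$ by $\cH_k(\cA)\Phi$, and the minimum by $\frac12\langle\Phi,\De_k(\cA)\Phi\rangle$. The free density is
\[
\rho^s_k(\cA,\Phi)=\cN_k\sZ_k(\cA)e^{-\frac12\langle\Phi,\De_k(\cA)\Phi\rangle},\qquad \cN_k=(a_k/2\pi)^{L^{3(N-k)}} .
\]
For $k=0$ we set $\phi=\Phi$, omit the term with $a_k$, and take $\cN_0=\sZ_0(\cA)=1$.

Let $\de_G(\Psi)$ be the probability density proportional to $\exp(-a\|\Psi\|^2/2L^2)$ for fields on $\bbT^1_{N-k}$. Consider the quadratic form $\frac a{2L^2}\|\Psi-Q(\cA)\Phi\|^2+S_{k,\cA}(\Phi,\phi)$. Eliminating $\phi$ leaves a Gaussian in $\Phi$ whose covariance and mean are
\[
C_k(\cA)=\big(\De_k(\cA)+aL^{-2}(Q^TQ)(\cA)\big)^{-1},\qquad H_k(\cA)\Psi=aL^{-2}C_k(\cA)Q^T(\cA)\Psi .
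\]
Eliminating $\Phi$ instead gives the scaled form of $S_{k+1}$, with the minimum attained at
\be\label{constraint}
\Phi-Q_k\phi=\frac{aL^{-2}}{a_k+aL^{-2}}\,Q^T(\Psi-QQ_k\phi).
\ee
Comparing the two orders gives the usual identities \cite{B82}, \cite{D11}. With $n_k=L^{3N}-L^{3(N-k-1)}$ they read
\begin{align}
\cH_k(\cA_L)H_k(\cA_L)\Phi_L&=(\cH_{k+1}(\cA)\Phi)_L,\label{id1}\\
L^{n_k}\int\de_G\big(\Phi_L-Q(\cA_L)\Phi'\big)\rho^s_k(\cA_L,\Phi')\,D\Phi'&=\rho^s_{k+1}(\cA,\Phi),\label{id2}\\
\sZ_{k+1}(\cA)&=\mathrm{const}\;\sZ_k(\cA_L)\big(\det C_k(\cA_L)\big)^{1/2}.\label{id3}
\end{align}

\subsection{gauge fields}

We recall the following from \cite{B84a}, \cite{D14}. The block average of a gauge field is
\[
(\cQ A)(y,y+Le_\mu)=L^{-4}\sum_{x\in B(y)}\ \sum_{b\in[x,x+Le_\mu]}A(b).
\]
The $k$-fold composition $\cQ_k$ fixes constant fields and satisfies $\cQ_k\pa=\pa Q_k(0)$ and $|d\cQ_k\cA|\le|d\cA|$. Let $\cH_kA$ be the minimizer of $\|d\cA\|^2$ subject to $\cQ_k\cA=A$, taken in the Landau gauge $\pa^T\cA\perp\De\ker Q_k(0)$. The operator $\cH_k$ is linear and commutes with lattice symmetries. Put
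\[
\langle A,\De_kA\rangle=\|d\cH_kA\|^2,\qquad \rho^g_k(A)=\sZ_k\,e^{-\frac12\langle A,\De_kA\rangle}.
\]
The axial gauge condition $\tau A=0$ means $(\tau A)(y,x)=0$ for every block $B(y)$ and every $x\in B(y)$. Let $H^{\mathsf x}_kA'$ minimize $\langle A,\De_kA\rangle$ subject to $\cQ A=A'$ and $\tau A=0$. Then for a real function $\om=\om(A_{k+1})$
\be\label{tildeA}
\tilde\cA\equiv\cH_kH^{\mathsf x}_kA_{k+1,L}=(\cH_{k+1}A_{k+1})_L-\pa\om .
\ee
The constants $\sZ_k$ are fixed by $\sZ_0=1$ and
\be\label{id4}
L^{n_k}\int\de(A_{k+1,L}-\cQ A)\,\de(\tau A)\,\rho^g_k(A)\,DA=\rho^g_{k+1}(A_{k+1}).
\ee

Let $\cV$ be the space of fields with $\tau A=0$ that vanish on the central bond between any two adjacent blocks. The equation $\cQ A=0$ determines each central bond from the other bonds of its two blocks. Filling in these values gives a bounded map $\iota$, of range at most $2L$, from $\cV$ onto $\{\cQ A=0,\ \tau A=0\}$. The fluctuation covariance on $\cV$ is $C_k=(\iota^T\De_k\iota)^{-1}$. Note that $\cV$ is an orthogonal sum over \emph{cells}, a cell being either the set of bonds inside a block or one noncentral bond between blocks.

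\subsection{estimates at zero background}

We use two known estimates.
\begin{itemize}
\item[(A)] Let $G$ be either $G_k=(-\De+a_k(Q_k^TQ_k)(0))^{-1}$, $k\ge1$, or the gauge field minimizer $\cH_k$. If $f$ is supported in $\De_{y'}$, then within distance $2$ of $y$ the functions $Gf$, $\pa Gf$ and the $\al'$-H\"older seminorm of $\pa Gf$ are bounded by $Ce^{-\gamma d(y,y')}|f|$. For $G_k$ see \cite{B83}, \cite{D11}. For $\cH_k$ see \cite{B84a}, \cite{B85}, \cite{BIJ85}.
\item[(B)] If $\cQ A=0$ and $\tau A=0$, then $\langle A,\De_kA\rangle\ge C^{-1}\|A\|^2$. See \cite{B84b}, \cite{D14}.
\end{itemize}

\section{Green's functions}

\subsection{changes in background field}

A \emph{polymer} $X$ is a union of cubes $\sq$ connected through faces. Let $|X|$ be the number of its cubes, and let $Md_M(X)$ be the length of the shortest continuum tree joining them. There are absolute constants $c_0,\ka_0,K_0\ge1$ such that \cite{D11}
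\be\label{count}
d_M(X)\le|X|\le c_0(1+d_M(X)),\qquad \sum_{X\supset\sq}e^{-\ka_0d_M(X)}\le K_0 .
\ee
We take $\ka$ so large that $\ka_1\equiv\ka/c_0\ge3\ka_0+5$.

For a charged field $f$ in the background $\cA$ let
\[
[f]_\al=\sup\frac{|e^{qe_k\cA(\Gamma)}f(y)-f(x)|}{|x-y|^\al},
\]
where $0<|x-y|\le1$ and $\Gamma$ is a coordinate path from $x$ to $y$. For a neutral field the exponential is omitted. A function on directed bonds is regarded as six functions of the initial point. Norms on a region use only the sites, bonds and paths in that region. We write
\[
|\phi|_{1,\cA}=|\phi|+|\pa_\cA\phi|+[\pa_\cA\phi]_{\al'},\qquad |\cZ|_1=|\cZ|+|\pa\cZ|+[\pa\cZ]_{\al'} .
\]

\begin{lem}\label{change}
Let $e_k|\operatorname{Im}\cA|\le1$ on a polymer, and let $e_k|\cZ|,\,e_k|\pa\cZ|\le\de\le1$ on $\bbT$. Replacing $\cA$ by $\cA+\cZ$ changes each of $Q_k(\cA)\phi$, $\pa_\cA\phi$, $[\pa_\cA\phi]_\al$, $[\pa_\cA\phi]_{\al'}$ on that polymer by at most $\one\de(|\phi|+|\pa_\cA\phi|)$. Also $|(\De_\cZ-\De)\phi|\le\one\de(|\phi|+|\pa\phi|)$.
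\end{lem}

\pr The claim for $Q_k$ is immediate. The function $F=\eta^{-1}(e^{qe_k\eta\cZ}-1)$ satisfies $|F|,|\pa F|\le\one\de$, and
\[
\pa_{\cA+\cZ}\phi=\pa_\cA\phi+F\,(\phi+\eta\pa_\cA\phi).
\]
The H\"older seminorms of $\phi$ and of $\eta\pa_\cA\phi$ are at most $\one|\pa_\cA\phi|$. The parallel transport from $y$ to $x$ changes by at most $\one\de|x-y|$. This gives the claims for the derivatives. Finally
\[
(\De_\cZ-\De)\phi(x)=\sum_{x'}F(x,x')\pa\phi(x,x')+\eta^{-1}\sum_{x'}F(x,x')\phi(x).
\]
The values of $F$ on two opposite bonds at $x$ add up to at most $\one\eta\de$, since $\cZ$ is antisymmetric. \done

\subsection{random walk expansion}

Call a complex field $\cA$ \emph{regular on $Y$} if on each $Y\cap\tilde\sq$ a real gauge transformation brings it to a field with $|\cA|,|\pa\cA|<e_k^{-1+\ep}$. Introduce complex parameters $s_\sq$ with $|s_\sq|\le\sigma\equiv2\exp\ka$, and put $s^Y=\prod_{\sq\subset Y}s_\sq$. A \emph{weakening} of an operator $G$ is a covariant sum over polymers
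\[
G(s)=\sum_Ys^YG_Y,\qquad G(1)=G,
\]
such that the kernel of $G_Y$ vanishes unless both arguments are at distance at least $M/2$ from the complement of $Y$. If $G$ depends on $\cA$, we require $G_Y$ to depend only on $\cA$ in $Y$ and to be analytic for $\cA$ regular on $Y$. The identity $G(1)=G$ is then required for real $\cA$ regular on $\bbT$.

\begin{lem}\label{walk}
The operators $\cJ\equiv\cH_k\iota C_k^{1/2}$, $\cH_k(\cA)$ and $C_k^{1/2}(\cA)$ have weakenings. If $s$ vanishes outside $Y$ and $\cA$ is regular on $Y$, then
\be\label{weak}
|\cJ(s)f|_1,\quad|\cH_k(s,\cA)f|_{1,\cA},\quad|C_k^{1/2}(s,\cA)f|\ \le\ C|f| .
\ee
Moreover $\frac12\log\det C_k(\cA)=\sum_YE^c_k(Y,\cA)$ for real regular $\cA$. Here $E^c_k$ is invariant, and $E^c_k(Y,\cA)$ depends only on $\cA$ in $Y$. For $\cA$ regular on $Y$ it is analytic and bounded by $C_Me^{-\ka|Y|}$.
\end{lem}

\pr Choose smooth functions $h_\sq$ with $\sum h_\sq^2=1$, supported within $\frac23M$ of the center of $\sq$. Choose $\hat h_\sq$ equal to one within $M$ of the center and supported within $\frac43M$. We take both families covariant, with $j$th derivatives bounded by $\one M^{-j}$.

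\medskip\noindent(1.) \emph{Zero background.} By (A) and (B), the symmetric operator $C_k^{-1}$, extended by the identity on $\cV^\perp$, has an exponentially decaying kernel and spectrum in an interval $[C^{-1},C]$. The same holds for $C_k(0)^{-1}$. Indeed $\De_k(0)=a_k-a_k^2Q_kG_kQ_k^T$ for $k\ge1$, and $\De_0(0)=-\De$. For the lower bound, the Poincar\'e inequality on cubes of side $L$ gives
\[
\|\Phi\|\le\|\Phi-Q_k\phi\|+\|\phi\|\le C\big(\|\Phi-Q_k\phi\|+\|\pa\phi\|+\|Q\Phi\|\big),
\]
and we take $\phi=\cH_k(0)\Phi$.

Fix a circle in the right half plane, centered on the real axis, that surrounds the interval. From now on $\zeta$ lies on this circle. Conjugating either operator by $e^{\gamma'd(\cdot,y)}$ changes it by at most $C\gamma'$ in $L^2$ norm. So for small $\gamma'$ the conjugated resolvent at $\zeta$ is bounded, and both resolvents have exponentially decaying kernels. This is the argument of Combes and Thomas \cite{CT}.

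By Cauchy's formula $C_k^{1/2}$ decays exponentially. Hence $\cJ$, extended by zero on $\cV^\perp$, satisfies the bounds (A). Write $\cJ=\sum h_\sq^2\cJ h_{\sq'}^2$, evaluating $h$ at midpoints of bonds. Assign to each term the union $Y$ of the $\tilde\sq''$ with $\sq''$ on a coordinate path between the centers of $\sq$ and $\sq'$. If these centers are $nM$ apart, then $|Y|\le\one(n+1)$ and the term is bounded by $Ce^{-\gamma M(n-2)_+}$. For large $M$ this is summable against $\sigma^{|Y|}$, which proves the claim for $\cJ$.

\medskip\noindent(2.) \emph{A local operator.} For pairs $\psi=(\Phi,\phi)$ let $|\psi|_{1,\cA}=|\Phi|+|\phi|_{1,\cA}$. With all averages taken in the background $\cA$, define
\[
K_\zeta(\cA)\psi=\Big(a_k(\Phi-Q_k\phi)+(aL^{-2}Q^TQ-\zeta)\Phi,\ \ -\De_\cA\phi-a_kQ_k^T(\Phi-Q_k\phi)\Big).
\]
For $k=0$ take $\psi=\Phi=\phi$ and $K_\zeta=C_0(\cA)^{-1}-\zeta$ instead. The operator $K_\zeta$ has range at most $L$. For real regular $\cA$, the equation $K_\zeta(\cA)\psi=(f,0)$ says that
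\be\label{schur}
(C_k(\cA)^{-1}-\zeta)\Phi=f,\qquad\phi=\cH_k(\cA)\Phi .
\ee
At $\cA=0$ the solution of $K_\zeta\psi=(f,g)$ is
\[
\Phi=(C_k(0)^{-1}-\zeta)^{-1}(f+a_kQ_kG_kg),\qquad\phi=G_k(a_kQ_k^T\Phi+g).
\]
So by step 1 and (A), $K_\zeta(0)^{-1}$ is bounded by $C$ from $|\cdot|$ to $|\cdot|_{1,0}$. Lemma \ref{change} and a Neumann series now give
\be\label{small}
|K_\zeta(\cZ)^{-1}\psi|_{1,\cZ}\le C|\psi|\qquad\text{if }\ |\cZ|,|\pa\cZ|\le C_Me_k^{-1+\ep}\ \text{ on }\bbT .
\ee

\medskip\noindent(3.) \emph{Cutting off the gauge field.} Let $z$ be the center of $\sq$ and $\vartheta(x)=(\tau\cA)(z,x)$. Writing $\langle\cdot\rangle$ for the mean over the two ends of a bond, define
\[
\cA^\sq=\langle\hat h_\sq\rangle\cA+\langle\vartheta\rangle\,\pa\hat h_\sq,\qquad P_\sq=h_\sq K_\zeta(\cA^\sq)^{-1}h_\sq .
\]
The field $\cA^\sq$ is linear in $\cA$, depends only on $\cA$ in $\tilde\sq$, and equals $\cA$ where $\hat h_\sq=1$. The product rule gives $(\pa\om)^\sq=\pa\big(\hat h_\sq(\om-\om(z))\big)$. Constant rotations commute with $K_\zeta$, so $P_\sq$ is gauge covariant.

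We may therefore estimate $P_\sq$ in the gauge where $|\cA|,|\pa\cA|<e_k^{-1+\ep}$ on $\tilde\sq$. There $|\vartheta|,|\pa\vartheta|\le\one Me_k^{-1+\ep}$, so (\ref{small}) applies to $\cA^\sq$. Hence $P_\sq$ is analytic in $\cA$ and $|P_\sq\psi|_{1,\cA}\le C|\psi|$.

\medskip\noindent(4.) \emph{The expansion.} We have
\[
K_\zeta(\cA)\sum_\sq P_\sq=1-\sum_\sq R_\sq,\qquad R_\sq=-[K_\zeta(\cA^\sq),h_\sq]\,K_\zeta(\cA^\sq)^{-1}h_\sq .
\]
The commutators of $h_\sq$ with the averaging terms are bounded by $C/M$, and
\[
[\De_\cA,h]\phi(x)=\sum_{x'}\pa h(x,x')\,\pa_\cA\phi(x,x')+(\De h)(x)\phi(x).
\]
Thus $|R_\sq\psi|\le CM^{-1}|\psi|$, and
\[
K_\zeta(\cA)^{-1}=\sum_{n\ge0}\ \sum_{\sq_0,\dots,\sq_n}P_{\sq_0}R_{\sq_1}\cdots R_{\sq_n},
\]
where consecutive cubes coincide or touch. Multiply each term by $s^Y$ with $Y=\bigcup_i\tilde\sq_i$. There are $27^n$ walks from a given cube, $|Y|\le27(n+1)$, and a term is bounded by $C(C/M)^n$ from $|\cdot|$ to $|\cdot|_{1,\cA}$. So for large $M$ the weighted sum is still bounded by $C$.

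If $\cA$ is real and regular, so is $t\cA$ for $0\le t\le1$. By (\ref{schur}) the spectrum of $C_k(t\cA)^{-1}$ never meets the circle, so it stays inside. Hence for $u$ analytic in the right half plane
\[
-\frac1{2\pi i}\oint u(\zeta)K_\zeta(\cA)^{-1}(f,0)\,d\zeta=\Big(u(C_k(\cA)^{-1})f,\ \ \cH_k(\cA)\,u(C_k(\cA)^{-1})f\Big).
\]
Inserting the weighted sum with $u=1$ and $u=\zeta^{-1/2}$ gives the two remaining weakenings and (\ref{weak}). Finally take $u=-\frac12\log\zeta$, and let $E^c_k(Y)$ be the contribution of the walks with union $Y$ to the trace of the first component. One walk contributes at most $CM^3(C/M)^n$, and $27(n+1)\ge|Y|$. This gives the bound on $E^c_k$. \done

\subsection{recovering the block field}

\begin{lem}\label{recover}
For regular $\cA$ there is a covariant linear operator $T_k(\cA)$, analytic in $\cA$, such that $(T_k(\cA)\phi)(y)$ depends only on the fields in $\De_y$ and
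\[
|T_k(\cA)\phi-Q_k(\cA)\phi|\le\one|\pa_\cA\phi| .
\]
For real $\cA$ we have $T_k(\cA)\cH_k(\cA)=1$.
\end{lem}

\pr Take $T_0=1$. For $k\ge1$ let $g\ge0$ be a smooth bump with cubic symmetry, supported in $|x|\le\frac14$, with lattice integral one. Put
\[
(\hat Qf)(y)=\int g(x-y)e^{qe_k(\tau\cA)(y,x)}f(x)\,dx,\qquad T_k=Q_k-a_k^{-1}(\hat QQ_k^T)^{-1}\hat Q\De_\cA .
\]
By covariance we may assume $|\cA|,|\pa\cA|<e_k^{-1+\ep}$ on $\De_y$. Then $\hat QQ_k^T$ acts at $y$ by a matrix $1+o(1)$. The kernel of $\hat Q$ has covariant derivative $\one$, so summation by parts gives $|\hat Q\De_\cA\phi|\le\one|\pa_\cA\phi|$. The minimizer $\phi=\cH_k(\cA)\Phi$ satisfies $-\De_\cA\phi=a_kQ_k^T(\Phi-Q_k\phi)$. Applying $\hat Q$ to this equation gives $T_k\phi=\Phi$. \done

\section{Polymer functions}

\subsection{bounded fields}

Write $\cA_k=\cH_kA_k$ and $\phi_k=\cH_k(\cA_k)\Phi_k$. Let $p_k=(-\log\la_k)^p$ and $p_{0,k}=(-\log\la_k)^{p_0}$.

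\begin{defn}
$\cS_k$ is the set of real $(A_k,\Phi_k)$ with
\[
|d\cA_k|,\quad|\Phi_k-Q_k(\cA_k)\phi_k|,\quad|\pa_{\cA_k}\phi_k|,\quad\la_k^{1/4}|\phi_k|\ \le\ p_k .
\]
\end{defn}

For complex fields let $r_0=\la_k^{-\frac14-\ep}$, $r_1=\la_k^{-\frac16-2\ep}$, $r_2=\la_k^{-\frac16-\ep}$, and
\begin{align*}
\sn(\cA)&=\max\big\{e_k^{1-\ep}|\cA|,\ e_k^{1-2\ep}|\pa\cA|,\ e_k^{1-3\ep}[\pa\cA]_\al\big\},\\
\sn_\cA(\phi)&=\max\big\{|\phi|/r_0,\ |\pa_\cA\phi|/r_1,\ [\pa_\cA\phi]_\al/r_2\big\}.
\end{align*}
Note that $r_1/r_0$, $r_2/r_1$ and $r_1^2/(r_0r_2)$ are all $o(1)$.

\begin{defn}
For $0<t\le1$, $t\cR_k(X)$ is the set of complex $(\cA,\phi)$ on $X$ such that $\sn_\cA(\phi)<t$ and $\cA=\cA_0+\cA_1$ as follows. The field $\cA_1$ satisfies $\sn(\cA_1)<t/2$. The field $\cA_0$ is real, and on each $X\cap\sq^\natural$ it is gauge equivalent to a field with $\sn<t/2$. We omit $X$ when $X=\bbT$.
\end{defn}

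Gauge fields in $\cR_k(X)$ are regular on $X$. When fields at step $k+1$ are scaled to $(\cA_L,\phi_L)$ at step $k$, the three entries of $\sn$ and of $\sn_\cA$ are multiplied by at most
\be\label{factors}
\big(L^{-1+\ep},\ L^{-2+\ep},\ L^{-2}\big)\qquad\text{and}\qquad\big(L^{-\frac34-\ep},\ L^{-\frac53},\ L^{-\frac94}\big).
\ee
The last factor uses $\frac53+\al\ge\frac94$. In particular scaling maps $\cR_{k+1}(Y)$ into $\frac12\cR_k(LY)$.

\begin{lem}\label{inclusion}
If $(A_k,\Phi_k)\in\cS_k$, then $(\cA_k,\phi_k)\in\cR_k$.
\end{lem}

\pr Let $z$ be the center of $\sq$. Cut the unit torus open to a cube of side $n=L^{N-k}$ centered at $z$, and put $A_k$ in a tree axial gauge based at $z$. Since $|dA_k|\le p_k$, Stokes' theorem bounds the resulting field on uncut bonds by $\one(1+d(b,z))p_k$. On neighboring cut bonds of one face its values then differ by at most $\one np_k$. So on each face it is constant up to $\one n^2p_k$. A field that is constant on the cut bonds of a face and zero elsewhere is closed. Thus
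\[
A_k=A'+A'',\qquad dA''=0,\qquad|A'(b)|\le\one(1+d(b,z))^2p_k .
\]
The field $A''$ is a constant plus a gradient, so it is the image under $\cQ_k$ of a closed field. By minimality $d\cH_kA''=0$, and so $\cH_kA''$ is a gradient on $\sq^\natural$. By (A), $|\cH_kA'|_1\le C_Mp_k$ on $\sq^\natural$. This proves the condition on $\cA_k$.

The conditions on $\phi_k$ and $\pa_{\cA_k}\phi_k$ are immediate. Since $|\Phi_k|\le2\la_k^{-1/4}p_k$, Lemma \ref{walk} gives $[\pa_{\cA_k}\phi_k]_{\al'}\le C\la_k^{-1/4}p_k$. Interpolating as in \cite{D},
\[
[\pa_{\cA_k}\phi_k]_\al\le[\pa_{\cA_k}\phi_k]_{\al'}^{2/3}\,(2p_k)^{1/3}\le C\la_k^{-1/6}p_k<r_2 .
\]
This completes the proof. \done

\subsection{definition of polymer functions}\label{defs}

Let $\cK_k$ be the Banach space of invariant functions $E(X,\cA,\phi)$ that depend only on the fields in the polymer $X$, are analytic on $\cR_k(X)$, and have finite norm
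\[
\|E\|_{k,\ka}=\sup_X\ e^{\ka d_M(X)}\|E(X)\|_k,\qquad\|E(X)\|_k=\sup_{\cR_k(X)}|E(X,\cA,\phi)| .
\]
We write $E(\cA,\phi)=\sum_XE(X,\cA,\phi)$.

\bigskip
\rem In \cite{D} the domain is written down for fields on the whole torus. However, the scaling and normalization lemmas there apply the bound $\|E(X)\|_k$ to fields, such as affine functions, that meet the conditions only near $X$. We have therefore put $X$ into the definition. This applies to the hypothesis and the conclusion of Theorem \ref{main} alike.
\bigskip

A polymer is \emph{small} if $d_M(X)<L$, and \emph{large} otherwise. For small $X$ let $\hat X$ be the smallest rectangular box containing it. This box has at most $L+1$ cubes on a side and lies in some $\sq^\natural$.

\begin{defn}
$E$ is \emph{normalized} if for each small $X$ we have $E(X,0,0)=0$ and
\[
\frac{\de^2E}{\de\phi^2}(X,0,0;f,g)=0\qquad\text{for constant }f\text{ and affine }g .
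\]
\end{defn}

\subsection{scaling}

Let $\bar X$ be the union of the $LM$-cubes meeting $X$ if $X$ is large, and of those meeting $\hat X$ if $X$ is small. Reblocking and scaling are combined in
\[
(\cB E)(Y,\cA,\phi)=\sum_{X:\ \bar X=LY}E(X,\cA_L,\phi_L).
\]
This preserves invariance, and $(\cB E)(\cA,\phi)=E(\cA_L,\phi_L)$.

\begin{lem}\label{scaling}\
\begin{enumerate}
\item If $|E(X)|\le e^{-(\ka_0+2)d_M(X)}$ on $\frac12\cR_k(X)$, then $\|\cB E\|_{k+1,\ka}\le\one L^3$.
\item If $E\in\cK_k$ is normalized, then $\|\cB E\|_{k+1,\ka}\le\one L^{-\ep}\|E\|_{k,\ka}$.
\end{enumerate}
\end{lem}

\pr If $X$ is large and $\bar X=LY$, then $d_M(X)\ge L$ and $d_M(X)\ge Ld_M(Y)$. By (\ref{count}) the large polymers contribute at most $K_0L^3|Y|e^{-L-Ld_M(Y)}$ in part 1. In part 2 they contribute at most $\|E\|_{k,\ka}$ times this. That suffices for both parts.

If $X$ is small, then $|Y|\le8$, and $\sum_{X\subset LY}e^{-\ka_0d_M(X)}\le8K_0L^3$. This proves part 1. For part 2 it remains to show that $|E(X)|\le\one L^{-3-\ep}$ at scaled fields, when $X$ is small and $\|E(X)\|_k\le1$.

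Call the scaled fields $\cA,\phi$ and work on the box $\hat X$. After a real gauge transformation, the entries of $\sn(\cA)$ and $\sn_\cA(\phi)$ are bounded by (\ref{factors}). Let $x_0$ be the center of a cube of $X$. Invariance makes $E(X)$ even in $\phi$. So a Cauchy estimate at fixed $\cA$ gives
\[
|E(X,\cA,\phi)-E^{(0)}(\cA)-E^{(2)}(\cA,\phi)|\le\one L^{-3-4\ep},
\]
where $E^{(j)}$ is the Taylor term of degree $j$ in $\phi$.

\medskip\noindent(1.) \emph{Degree zero.} Constant gauge fields are gradients on $\hat X$. So on the ball $\sn<\frac12$ the function $E^{(0)}$ is unchanged by real constant shifts, and by analyticity also by complex ones. Since $LMe_k^\ep=o(1)$, we have $\sn(\cA-\cA(x_0))\le L^{-2+\ep}$. As $E^{(0)}$ is even and vanishes at zero, $|E^{(0)}(\cA)|\le\one L^{-4+2\ep}$.

\medskip\noindent(2.) \emph{Degree two.} Use the components $u=\phi_1+i\phi_2$ and $v=\phi_1-i\phi_2$. For complex valued functions define $\pa_\cA$ and $\sn_\cA$ with $i$ in place of $q$. Then $u$ has background $\cA$ and $v$ has background $-\cA$. Invariance under constant rotations shows that $E^{(2)}=b(\cA;u,v)$ is bilinear in $u,v$. A Cauchy estimate and charge conjugation give
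\be\label{bilinear}
|b(\cA;u,v)|\le\one\,\sn_\cA(u)\,\sn_{-\cA}(v),\qquad b(\cA;u,v)=b(-\cA;v,u),
\ee
for all $u,v$ and all $\cA$ with $\sn(\cA)<\frac12$.

Put $c=u(x_0)$ and $c'=v(x_0)$. By symmetry we may assume $|c|\ge|c'|$. Summing the covariant derivative along paths gives $u=(1+o(1))c+o(1)r_0$ on $\hat X$, and likewise for $v$. If $|c|\le L^{-2}r_0$, both norms in (\ref{bilinear}) are therefore at most $\one L^{-5/3}$. Then $|b|\le\one L^{-10/3}$, which is enough.

So suppose $|c|>L^{-2}r_0$. Then $u/c=1+o(1)$, and we can define
\[
u_t=c\,(u/c)^t,\qquad|t|\le L^{11/12}.
\]
The neutral field $w(x,x')=\pa_\cA u(x,x')/u(x)$ satisfies $1+\eta w=e^{ie_k\eta\cA(x,x')}u(x')/u(x)$. Both factors on the right are near one, so
\[
\pa_{t\cA}u_t=u_t\,\eta^{-1}\big((1+\eta w)^t-1\big).
\]
Since $|\pa_\cA u|^2/|c|=o(1)r_2$, the quotient rule gives
\be\label{w}
|c||w|\le\one L^{-\frac53}r_1,\qquad|c||w|^2=o(1)r_2,\qquad|c|[w]_\al\le\one L^{-\frac94}r_2 .
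\ee
The function $w\mapsto\eta^{-1}((1+\eta w)^t-1)$ vanishes at zero and has derivative at most $2|t|$ for $w=o(1)$. Hence
\be\label{ut}
|u_t|\le2|c|,\qquad|\pa_{t\cA}u_t|\le\one|t|L^{-\frac53}r_1,\qquad[\pa_{t\cA}u_t]_\al\le\one|t|L^{-\frac94}r_2 .
\ee
In particular $u_{-1}$ obeys the same bounds as $v$, up to $\one$. Write $v=(v+2u_{-1})-2u_{-1}$. Both terms have modulus at least $|c|$ at $x_0$. So by linearity we may assume that also $|c'|>L^{-2}r_0$. We then define $v_t$ and $w'$ from $v$ in the same way.

Let $f(t)=b(t\cA;u_t,v_t)$. For $|t|\le L^{11/12}$ we have $\sn(t\cA)<\frac12$, and (\ref{bilinear}), (\ref{ut}) give $|f(t)|\le\one L^{-3/2}$. Normalization gives $f(0)=0$. Therefore
\[
|f(1)-f'(0)|\le\one L^{-\frac32-\frac{11}6}=\one L^{-\frac{10}3}.
\]
By (\ref{bilinear}), $b(t\cA;1,1)$ is even in $t$ and $b(0;\cdot,\cdot)$ is symmetric. Hence
\[
f'(0)=b(0;1,g),\qquad g=cc'\log(uv/cc').
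\]
The gauge field cancels in the product $uv$, so $\pa g=cc'\eta^{-1}\big(\log(1+\eta w)+\log(1+\eta w')\big)$. Now (\ref{w}) and $|c|,|c'|\le\one L^{-\frac34-\ep}r_0$ give
\[
[\pa g]_\al\le\one L^{-3-\ep}r_0r_2 .
\]
By normalization we may subtract from $g$ its first order Taylor polynomial at $x_0$. Afterwards $|g|,|\pa g|\le C_M[\pa g]_\al$, so that $\sn_0(g)\le[\pa g]_\al/r_2$. Since $\sn_0(1)=1/r_0$, (\ref{bilinear}) yields $|f'(0)|\le\one L^{-3-\ep}$. The same bound follows for $f(1)=E^{(2)}$. \done

\rem At this point \cite{D} expands along the ray $(t\cA,t\phi)$. That ray can leave $\cR_k$, because $\pa_{t\cA}\phi-\pa_\cA\phi$ has size $e_k|\cA||\phi|$, which may far exceed $r_1$. The curve $u_t$ avoids this difficulty.

\subsection{arranging normalization}

\begin{lem}\label{extract}
There are linear maps $\vep,\mu:\cK_k\to\mathbb C$ and $\mathsf R:\cK_k\to\cK_k$ such that $\mathsf RE$ is normalized and
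\[
E(\cA,\phi)=-\vep(E)\Vol(\bbT)-\tfrac12\mu(E)\|\phi\|^2+(\mathsf RE)(\cA,\phi).
\]
Each of $|\vep(E)|$, $M^3r_0^2|\mu(E)|$ and $\|\mathsf RE\|_{k,\ka}$ is at most $\one\|E\|_{k,\ka}$.
\end{lem}

\pr Let $X$ be small, with barycenter $\bar x$. By invariance, the quadratic part of $E(X,0,\phi)$ is $B_X(\phi_1,\phi_1)+B_X(\phi_2,\phi_2)$ for a symmetric bilinear form $B_X$. Put $b_0=B_X(1,1)$ and $b_\mu=B_X(1,x_\mu-\bar x_\mu)$ for $\mu=1,2,3$. Cauchy estimates give
\[
|b_0|\le\one r_0^{-2}\|E(X)\|_k,\qquad|b_\mu|\le\one(r_0r_1)^{-1}\|E(X)\|_k .
\]
Let $\operatorname{av}_X$ denote the mean over the sites of $X$, or over its bonds in direction $\mu$. Define
\[
(\mathsf RE)(X)=E(X)-E(X,0,0)-b_0\operatorname{av}_X(\phi\cdot\phi)-\sum_\mu b_\mu\operatorname{av}_X\pa_\mu(\phi\cdot\phi),
\]
and put $(\mathsf RE)(X)=E(X)$ for large $X$. This is invariant and normalized. Its bound follows from $\pa(\phi\cdot\phi)=\pa_\cA\phi\cdot(2\phi+\eta\pa_\cA\phi)$, which is at most $3r_0r_1$.

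Now sum over $X$. By translation invariance the first two subtracted terms give the stated energy and mass terms, with
\[
\vep(E)=-\sum_{\text{small }X\supset\sq}\frac{E(X,0,0)}{\Vol X},\qquad\mu(E)=-2\sum_{\text{small }X\supset\sq}\frac{b_0(X)}{\Vol X}.
\]
Their bounds follow from (\ref{count}). The coefficient of $\pa_\mu(\phi\cdot\phi)$ on a bond is a sum over the small $X$ containing the one or two cubes that the bond meets. The reflection in direction $\mu$ that preserves this set of cubes reverses the sign of the sum. So the coefficient vanishes. \done

\section{The main theorem}

\subsection{the theorem}

With $\tilde\cA$ as in (\ref{tildeA}), the bounded field RG transformation is
\be\label{RG}
\begin{split}
\rho_{k+1}(A_{k+1},\Phi_{k+1})=L^{2n_k}\int&\chi_k\,\chi^w_k\ \de(A_{k+1,L}-\cQ A_k)\,\de(\tau A_k)\\
&\times\de_G\big(\Phi_{k+1,L}-Q(\tilde\cA)\Phi_k\big)\,\rho_k(A_k,\Phi_k)\,DA_k\,D\Phi_k .
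\end{split}
\ee
Here $\chi_k$ is the characteristic function of $\cS_k$, and $\chi^w_k$ imposes
\[
\big|C_k(\tilde\cA)^{-\frac12}\big(\Phi_k-H_k(\tilde\cA)\Phi_{k+1,L}\big)\big|\le p_{0,k},\qquad
\big|C_k^{-\frac12}\iota^{-1}\big(A_k-H^{\mathsf x}_kA_{k+1,L}\big)\big|\le p_{0,k}.
\]
We consider densities which on $\cS_k$ have the form
\be\label{form}
\rho_k=\cN_k\sZ_k\sZ_k(\cA_k)\exp\Big(-\tfrac12\|d\cA_k\|^2-S_{k,\cA_k}(\Phi_k,\phi_k)-V_k(\phi_k)+E_k(\cA_k,\phi_k)\Big).
\ee
The last term is defined by Lemma \ref{inclusion}. The initial density has this form with $E_0=0$.

\begin{thm}[Dimock \cite{D}]\label{main}
Let $L$ be sufficiently large, $M$ sufficiently large depending on $L$, and $\la$ sufficiently small depending on $L,M$, with $e\le\la^{1/2}$. Suppose that $\rho_k$ has the form (\ref{form}) on $\cS_k$, where $E_k\in\cK_k$ is normalized and
\[
|\mu_k|\le\la_k^{1/2},\qquad\|E_k\|_{k,\ka}\le1 .
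\]
Then there is a real phase $\theta=\theta(A_{k+1})$ such that $\rho_{k+1}(A_{k+1},e^{q\theta}\Phi_{k+1})$ has the form (\ref{form}) on $\cS_{k+1}$, with $e_{k+1}=L^{1/2}e_k$, $\la_{k+1}=L\la_k$, and a normalized $E_{k+1}\in\cK_{k+1}$. The new parameters are
\be\label{recursion}
\begin{split}
\vep_{k+1}&=L^3\vep_k+\cL_1E_k+\vep_k^*(\mu_k,E_k),\\
\mu_{k+1}&=L^2\mu_k+\cL_2E_k+\mu_k^*(\mu_k,E_k),\\
E_{k+1}&=\cL_3E_k+E_k^*(\mu_k,E_k).
\end{split}
\ee
The $\cL_i$ are linear, with
\[
|\cL_1E_k|,\quad\la_k^{-\frac12-2\ep}|\cL_2E_k|,\quad\|\cL_3E_k\|_{k+1,\ka}\ \le\ \one L^{-\ep}\|E_k\|_{k,\ka}.
\]
The starred terms are analytic in $(\mu_k,E_k)$, with
\[
|\vep_k^*|,\quad\la_k^{-\frac12}|\mu_k^*|,\quad\|E_k^*\|_{k+1,\ka}\ \le\ \la_k^{\frac1{12}-11\ep}.
\]
\end{thm}

\rem The proof gives $6\ep$ in place of $11\ep$. It also takes real data to real data.

\subsection{proof of the theorem}

We need one more lemma, whose proof is given in section \ref{normfactor}.

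\begin{lem}\label{det}
There is $E^z_k\in\cK_k$, independent of $\phi$, such that $\|E^z_k\|_{k,\ka}\le C_M$ and
\[
\sZ_k(\cA)=\sZ_k(0)\exp E^z_k(\cA)\qquad\text{for real }\cA\text{ in }\cR_k .
\]
\end{lem}

\subsubsection{fluctuation fields}

Let $(\cA,\phi)\in\frac12\cR_k(Y)$, and let $s$ vanish outside $Y$. Let $\tilde W\in\cV$ and a unit lattice scalar $W$ be real, with $|\tilde W|,|W|\le p_{0,k}$. Define on $Y$
\be\label{fields}
\begin{gathered}
\cZ=\cJ(s)\tilde W,\qquad\Xi=C_k^{1/2}(s,\cA)W,\qquad\Phi'=T_k(\cA)\phi+\Xi,\\
\phi'=\phi+\cH_k(s,\cA)\Xi,\qquad\phi''=\phi'+\big(\cH_k(s,\cA+\cZ)-\cH_k(s,\cA)\big)\Phi' .
\end{gathered}
\ee
We claim that
\be\label{sizes}
|\cZ|_1,\ |\Xi|,\ |\phi'-\phi|_{1,\cA}\le Cp_{0,k},\qquad|\phi''-\phi'|_{1,\cA}\le\la_k^{\frac14-2\ep}.
\ee
The first three bounds follow from Lemma \ref{walk}. For the last, note that $|\Phi'|\le\one r_0$ by Lemma \ref{recover}. The field $\cA+t\cZ$ is regular for $|t|\le e_k^{-1+\ep}/(Cp_{0,k})$. On this disc $|\cH_k(s,\cA+t\cZ)\Phi'|_{1,\cA}\le Cr_0$, by Lemmas \ref{walk} and \ref{change}. The Schwarz lemma bounds the difference between $t=1$ and $t=0$ by $Cp_{0,k}e_k^{1-\ep}r_0$, and $e_k\le\la_k^{1/2}$. This proves (\ref{sizes}).

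Let $V_k'$ be $V_k$ without the energy term, split into its integrals over the cubes $\sq$. Then $U=E_k+E^z_k-V_k'$ lies in $\cK_k$, with norm at most $C_M\la_k^{-4\ep}$. Also split $S_{k,\cA}=\sum_\sq S_{k,\cA}(\sq)$, sharing equally the bonds that join two cubes. For $X\subset Y$ put $F=F_1+F_2$, where
\begin{align*}
F_1(X,s)&=U(X,\cA+\cZ,\phi'')-U(X,\cA,\phi),\\
F_2(\tilde\sq,s)&=S_{k,\cA}(\sq;\Phi',\phi')-S_{k,\cA+\cZ}(\sq;\Phi',\phi''),
\end{align*}
and $F_2(X,s)=0$ unless $X$ is some $\tilde\sq$.

To bound $F_1$, consider $(\cA+t\cZ,\ \phi+t(\phi''-\phi))$ for $|t|\le\la_k^{-1/6}$. By (\ref{sizes}), $\sn(t\cZ)=o(1)$ and $|t(\phi''-\phi)|_{1,\cA}=o(1)r_2$. By Lemma \ref{change}, the change of background alters the derivative norms by at most $Cp_{0,k}\la_k^{-1/6}e_kr_0=o(1)$. So this disc lies in $\cR_k(X)$, and the Schwarz lemma gives
\[
|F_1(X,s)|\le C_M\la_k^{\frac16-4\ep}e^{-\ka d_M(X)}.
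\]
To bound $F_2$, note that $\Phi'-Q_k(\cA)\phi'$ and $\pa_\cA\phi'$ are at most $\one r_1$, by Lemma \ref{recover} and (\ref{sizes}). When $(\cA,\phi')$ is replaced by $(\cA+\cZ,\phi'')$ they change by at most $\one\la_k^{1/4-2\ep}$, by Lemma \ref{change} and (\ref{sizes}). So $|F_2|\le\one M^3\la_k^{1/12-4\ep}$. Together with (\ref{count}) this gives
\be\label{Fbound}
|F(X,s)|\le\de_k\,e^{-\ka_1|X|},\qquad\de_k\equiv\la_k^{\frac1{12}-5\ep}.
\ee

\subsubsection{translation}

Fix $(A_{k+1},\Phi_{k+1})\in\cS_{k+1}$. Take $Y=\bbT$, $s=1$, $\cA=\cA_{k+1,L}$ and $\phi=\phi_{k+1,L}$. These fields lie in $\frac12\cR_k$ by Lemma \ref{inclusion}. By (\ref{id1}) and Lemma \ref{recover}, $T_k(\cA)\phi=H_k(\cA)\Phi_{k+1,L}$. Hence in (\ref{fields})
\[
\Phi'=H_k(\cA)\Phi_{k+1,L}+C_k^{1/2}(\cA)W,\qquad\phi'=\cH_k(\cA)\Phi',\qquad\phi''=\cH_k(\cA+\cZ)\Phi' .
\]
Let $\theta(y)=e_k\om(Ly)$, with $\om$ from (\ref{tildeA}). In the integral (\ref{RG}) for $\rho_{k+1}(A_{k+1},e^{q\theta}\Phi_{k+1})$ substitute
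\[
A_k=H^{\mathsf x}_kA_{k+1,L}+\iota C_k^{1/2}\tilde W,\qquad\Phi_k=e^{qe_k\om}\Phi' .
\]
Then $(\cA_k,\Phi_k,\phi_k)$ is the gauge transform by $\om$ of $(\cA+\cZ,\Phi',\phi'')$. By covariance $\om$ drops out of every factor, and $\chi^w_k$ becomes the condition $|\tilde W|,|W|\le p_{0,k}$.

Under this condition $\chi_k=1$. Indeed, at $\tilde W=W=0$ the four quantities defining $\cS_k$ are at most $L^{-1/2}p_{k+1}\le\frac12p_k$, by scaling and (\ref{constraint}). By (\ref{sizes}) and Lemma \ref{change}, the fluctuations change them by at most $Cp_{0,k}\le\frac12p_k$.

By Lemma \ref{det} and the definition of $F$,
\[
\rho_k(A_k,\Phi_k)=\rho^g_k(A_k)\,\rho^s_k(\cA,\Phi')\,\exp\Big(-V_k(\phi)+E_k(\cA,\phi)+\sum_XF(X,1)\Big).
\]
The two free densities, together with the delta functions and the power of $L$ in (\ref{RG}), give a multiple of the standard Gaussian measure in $(\tilde W,W)$. By (\ref{id2}) and (\ref{id4}) the multiple is $\rho^g_{k+1}\rho^s_{k+1}$.

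Let $\bbE$ be the expectation in this Gaussian measure conditioned on $\chi_k^w=1$. It is a product over sites and cells. The probability of the condition is $\exp(-\vep^0_k\Vol\bbT)$, where $0\le\vep^0_k\le Ce^{-p_{0,k}^2/2}\le\la_k$. Thus
\be\label{after}
\begin{split}
\rho_{k+1}(A_{k+1},e^{q\theta}\Phi_{k+1})={}&\rho^g_{k+1}(A_{k+1})\,\rho^s_{k+1}(\cA_{k+1},\Phi_{k+1})\\
&\times e^{-\vep^0_k\Vol\bbT-V_k(\phi)+E_k(\cA,\phi)}\ \bbE\exp\sum_XF(X,1).
\end{split}
\ee

\subsubsection{localization}

We return to general $(\cA,\phi)$. Suppose that $s$ vanishes outside a union of cubes $Y\supset X$. The weakened operators in (\ref{fields}) do not couple different components of $Y$. So $F(X,s)$ depends only on the values of $s,\cA,\phi,\tilde W,W$ in the component of $Y$ containing $X$.

Inclusion--exclusion gives $\sum_XF(X,1)=\sum_YF^{\rm loc}(Y)$, where
\[
F^{\rm loc}(Y)=\sum_{X\subset Y}\ \sum_{X\subset Y'\subset Y}(-1)^{|Y\setminus Y'|}F(X,1_{Y'}).
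\]
Here $X$ runs over polymers and $Y,Y'$ over unions of cubes. The inner sum takes the difference between $s_\sq=1$ and $s_\sq=0$ for each $\sq\subset Y\setminus X$. It therefore vanishes unless $Y$ is connected. By the Schwarz lemma on $|s_\sq|\le\sigma$, each difference gains a factor $2/\sigma\le e^{-\ka_1}$ in (\ref{Fbound}). There are at most $2^{|Y|}$ choices of $X$. Hence $F^{\rm loc}(Y)$ depends only on the fields in $Y$, and
\[
|F^{\rm loc}(Y)|\le\de_k\,e^{-(\ka_1-1)|Y|}\qquad\text{on }\tfrac12\cR_k(Y).
\]

\subsubsection{cluster expansion}

We use the following case of the Koteck\'y--Preiss theorem \cite{KP}. Suppose that polymer activities satisfy $\sum_{Y\supset\sq}|K(Y)|e^{(1+b)|Y|}\le\de\le1$ for all $\sq$, where $b\ge0$. Then
\[
\sum_{\{Y_i\}\text{ disjoint}}\ \prod_iK(Y_i)=\exp\sum_YE^\#(Y),\qquad|E^\#(Y)|\le\de\,e^{-b|Y|}.
\]
Here $E^\#(Y)$ is the sum over clusters with union $Y$. It is an analytic function of the activities of the polymers in $Y$, and its bound involves only those activities.

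Expand $\prod_X\big(1+(e^{F^{\rm loc}(X)}-1)\big)$ and group together the polymers that are linked by common cubes. Functions of disjoint polymers are independent under $\bbE$. So the expectation in (\ref{after}) is a sum of the above form, with
\[
K(Y)=\sum_{\{X_i\}\text{ linked},\ \cup X_i=Y}\bbE\prod_i\big(e^{F^{\rm loc}(X_i)}-1\big).
\]
Using $\sum_i|X_i|\ge|Y|$ and (\ref{count}),
\[
|K(Y)|\le e^{-(\ka_1-\ka_0-1)|Y|}\big(e^{2K_0\de_k|Y|}-1\big)\le2K_0\de_k\,e^{-(\ka_1-\ka_0-2)|Y|}.
\]
Since $\ka_1\ge3\ka_0+5$, we can take $b=\ka_0+2$ and $\de=2K_0^2\de_k$. Therefore
\be\label{sharp}
\bbE\exp\sum_XF(X,1)=\exp E_k^\#(\cA,\phi),\qquad|E^\#_k(Y)|\le\one\de_k\,e^{-(\ka_0+2)|Y|}\ \text{ on }\tfrac12\cR_k(Y).
\ee
All the operations above are covariant, and $\bbE$ is invariant. So $E_k^\#$ is invariant. It is analytic in the fields, and also in $(\mu_k,E_k)$, on which $F$ depends affinely.

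\subsubsection{completion of the proof}

Insert (\ref{sharp}) in (\ref{after}) and express everything through $\cA_{k+1},\phi_{k+1}$. The coefficients of the potential become $L^3\vep_k$, $L^2\mu_k$ and $L\la_k$. The polymer functions become $\cB E_k$ and $\cB E^\#_k$. By Lemma \ref{scaling},
\[
\|\cB E_k\|_{k+1,\ka}\le\one L^{-\ep}\|E_k\|_{k,\ka},\qquad\|\cB E^\#_k\|_{k+1,\ka}\le\one L^3\de_k .
\]
Now apply Lemma \ref{extract} at step $k+1$. We obtain (\ref{form}) and (\ref{recursion}) with
\begin{align*}
\cL_1E_k&=\vep(\cB E_k),&\cL_2E_k&=\mu(\cB E_k),&\cL_3E_k&=\mathsf R\cB E_k,\\
\vep_k^*&=L^3\vep^0_k+\vep(\cB E^\#_k),&\mu_k^*&=\mu(\cB E^\#_k),&E_k^*&=\mathsf R\cB E^\#_k .
\end{align*}
The stated bounds follow, since $M^{-3}\la_{k+1}^{1/2+2\ep}\le\la_k^{1/2+2\ep}$ and $\one L^3\de_k\le\la_k^{1/12-6\ep}$. This proves Theorem \ref{main}, given Lemma \ref{det}. \done

\section{Normalization factor}\label{normfactor}

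\noindent{\bf Proof of Lemma \ref{det}}. With $E^c_j$ from Lemma \ref{walk}, put
\[
\hat E^c_j(Y,\cA)=E^c_j(Y,\cA)-E^c_j(Y,0).
\]
This lies in $\cK_j$, with norm at most a constant $C_M$ independent of $j$. Define
\[
E^z_0=0,\qquad E^z_{j+1}=\cB\big(E^z_j+\hat E^c_j\big).
\]
By (\ref{id3}) and induction, $\sZ_j(\cA)=\sZ_j(0)\exp E^z_j(\cA)$ for real $\cA$ in $\cR_j$.

Each $E^z_j+\hat E^c_j$ is independent of $\phi$ and vanishes at $\cA=0$, so it is normalized. For large $L$, Lemma \ref{scaling} therefore gives
\[
\|E^z_{j+1}\|_{j+1,\ka}\le\tfrac12\big(\|E^z_j\|_{j,\ka}+C_M\big).
\]
Hence $\|E^z_j\|_{j,\ka}\le C_M$ for all $j\le k$. \done

\section{The flow}

For completeness we recall from \cite{D11}, \cite{D} how Theorem \ref{main} yields the counterterms. Let $K$ be any stopping point allowed by (\ref{size}), for example $K=N-m-2$. Fix $0<\beta<\frac1{12}-11\ep$.

\begin{thm}
For sufficiently small $\la$, uniformly in $N$, the equations (\ref{recursion}) have a unique solution on $0\le k\le K$ with $\vep_K=\mu_K=0$, $E_0=0$, and
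\[
|\mu_k|\le\la_k^{\frac12+\beta},\qquad\|E_k\|_{k,\ka}\le\la_k^\beta .
\]
This solution is real and satisfies $|\vep_k|\le\one\la_k^\beta$.
\end{thm}

\pr Consider sequences $(\mu_k,E_k)$ with $\mu_K=0$, $E_0=0$ and $E_k$ normalized. Give them the norm $\max_k\{\la_k^{-1/2-\beta}|\mu_k|,\ \la_k^{-\beta}\|E_k\|_{k,\ka}\}$. Solutions of the last two equations in (\ref{recursion}) are the fixed points of the map
\[
\mu_k'=L^{-2}(\mu_{k+1}-\cL_2E_k-\mu_k^*),\qquad E_{k+1}'=\cL_3E_k+E_k^*\qquad(0\le k<K).
\]
By Theorem \ref{main}, the unstarred part is linear with norm at most $\frac14$ for large $L$. The starred part is analytic and $o(1)$ on the complex ball of radius $2$. By a Cauchy estimate its Lipschitz constant on the unit ball is $o(1)$. So the map is a contraction of the closed unit ball into itself. It preserves real sequences, so its unique fixed point is real. Finally, solving $\vep_k=L^{-3}(\vep_{k+1}-\cL_1E_k-\vep_k^*)$ backwards from $\vep_K=0$ gives the bound on $\vep_k$. \done

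\begin{thebibliography}{99}

\bibitem{B82} T. Balaban, (Higgs)$_{2,3}$ quantum fields in a finite volume I, Commun. Math. Phys. 85 (1982), 603--636.

\bibitem{B83} T. Balaban, Regularity and decay of lattice Green's functions, Commun. Math. Phys. 89 (1983), 571--597.

\bibitem{B84a} T. Balaban, Propagators and renormalization transformations for lattice gauge theories I, Commun. Math. Phys. 95 (1984), 17--40.

\bibitem{B84b} T. Balaban, Propagators and renormalization transformations for lattice gauge theories II, Commun. Math. Phys. 96 (1984), 223--250.

\bibitem{B85} T. Balaban, Propagators for lattice gauge theories in a background field, Commun. Math. Phys. 99 (1985), 389--434.

\bibitem{B87} T. Balaban, Renormalization group approach to lattice gauge field theories I, II, Commun. Math. Phys. 109 (1987), 249--301, and 116 (1988), 1--22.

\bibitem{BIJ85} T. Balaban, J. Imbrie, A. Jaffe, Renormalization of the Higgs model: minimizers, propagators and the stability of mean field theory, Commun. Math. Phys. 97 (1985), 299--329.

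\bibitem{BIJ88} T. Balaban, J. Imbrie, A. Jaffe, Effective action and cluster properties of the abelian Higgs model, Commun. Math. Phys. 114 (1988), 257--315.

\bibitem{BDH} D. Brydges, J. Dimock, T. R. Hurd, A non-Gaussian fixed point for $\phi^4$ in $4-\epsilon$ dimensions, Commun. Math. Phys. 198 (1998), 111--156.

\bibitem{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. 34 (1973), 251--270.

\bibitem{D11} J. Dimock, The renormalization group according to Balaban I. Small fields, Rev. Math. Phys. 25 (2013), 1330010, arXiv:1108.1335.

\bibitem{D14} J. Dimock, Covariant axial gauge, Lett. Math. Phys. 105 (2015), 959--987, arXiv:1410.2798.

\bibitem{D} J. Dimock, Nonperturbative renormalization of scalar QED in $d=3$, arXiv:1502.02946.

\bibitem{D15} J. Dimock, Ultraviolet regularity for QED in $d=3$, arXiv:1512.04373.

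\bibitem{D20} J. Dimock, Ultraviolet stability for QED in $d=3$, arXiv:2009.01156.

\bibitem{KP} R. Koteck\'y, D. Preiss, Cluster expansion for abstract polymer models, Commun. Math. Phys. 103 (1986), 491--498.

\end{thebibliography}

\end{document}
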